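\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bL{\mathbb{L}}
\newcommand\bW{\mathbb{W}}
\newcommand\bd{\mathbf{d}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Degenerate stochastic PDEs in domains]{The Dirichlet problem for
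degenerate stochastic partial differential equations in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirichlet problem for linear, possibly degenerate, parabolic SPDEs with
random coefficients is shown to be well posed in every bounded Lipschitz
domain, with no condition on the coefficients at the boundary. In convex and
in $C^{1,1}$ domains it is solvable in $W^s_p$ for $s<1/p$, and this range is
optimal. Without additive noise the solution has bounded variation. If the
equation is nondegenerate in the normal direction alone, then solvability
holds in weighted Sobolev spaces of every order. Fichera's classical boundary
condition is shown to admit no solution in general.
\end{abstract}

\maketitle

\section{Introduction}

This paper treats the Dirichlet problem for linear second order stochastic
parabolic equations which may degenerate anywhere and in any direction. Such
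problems appear in the filtering of diffusions killed at a boundary, in
transport by random flows which cross the boundary, and when an equation on
$\bR^d$ is cut down to a bounded region for computation.

For deterministic equations the theory is classical. Fichera \cite{Fi} found
the part of the boundary on which data should be prescribed. Weak solutions
are studied in \cite{OR}, \cite{PS} and \cite{SV}, and smooth ones in
\cite{KN}. For degenerate stochastic equations in the whole space,
solvability in $W^m_p$ goes back to \cite{KR2} and is proved in full by
Gerencs\'er, Gy\"ongy and Krylov \cite{GGK}. In domains, the Sobolev and
Schauder theories (\cite{KR1}, \cite{K94}, \cite{Ki}, \cite{Du}) assume strong
parabolicity, and even then the H\"older exponent of the solution at the
boundary can be arbitrarily small \cite{K03}. Degenerate problems have been
solved for transport equations (\cite{Fu}, \cite{NO}), for equations which
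degenerate at the boundary only \cite{Lo}, and for nonlinear equations whose
noise has no gradient term (see \cite{FL}). We know of no counterpart of
\cite{GGK} in domains. In the usual class of solutions there can be none. For
this reason \cite{GG1} avoids boundary conditions, and \cite{GG2} describes
the degenerate problem as ill-posed and assumes nondegeneracy.

We give such a counterpart for scalar equations. With a suitable meaning of
the boundary condition, the problem is always uniquely solvable, and its
solution is the vanishing viscosity limit (Theorem \ref{thm main}). Our main
result, Theorem \ref{thm sobolev}, determines how much of the whole space
theory survives: the problem is solvable in $W^s_p$ precisely for $s<1/p$.
Theorem \ref{thm conormal} recovers all orders of smoothness, with weights,
when the equation is nondegenerate across the boundary. It is a stochastic
analogue of the noncharacteristic case of \cite{KN}. Example \ref{ex sticky}
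shows why Fichera's formulation cannot be used.

Several tools are borrowed. Expressing a boundary condition by an inequality
which holds up to the boundary is Carrillo's idea \cite{Ca}. Mollifiers shifted
across the boundary go back to \cite{LP} (see also \cite{Bo}), and double
commutators for gradient noise are used in \cite{PSS}. From \cite{GGK} we take
the method of estimating all derivatives together, as the solution of a
system. Estimates of the variation up to the boundary are known for
conservation laws \cite{BLN}, where one evaluates the equation on the boundary.
That is not possible here. Instead we replace the boundary by a large
potential, and show that its contribution to the variation is compensated.

We close the introduction with notation. The probability space
$(\Omega,\cF,P)$ is complete, the filtration $(\cF_t)$ satisfies the usual
conditions, and $w^1,w^2,\dots$ are independent $(\cF_t)$-Wiener processes.
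The predictable $\sigma$-field is $\cP$. For open $\cO\subset\bR^d$,
$W^s_p(\cO)$ is the Sobolev space (the Slobodeckii space for fractional $s$),
and $\mathring W^1_2(\cO)$ is the closure of $C_0^\infty(\cO)$ in $W^1_2(\cO)$.
The symbols $\bL_p(\cO)$, $\bW^s_p(\cO)$ and $\mathring\bW^1_2(\cO)$ stand for
the predictable processes with values in these spaces whose norm is
$p$-integrable over $\Omega\times(0,T)$. Functions may take values in $\bR^M$
or $l_2$. A function given on a domain is extended by zero unless we say
otherwise, and $|v|_{BV}$ is the sum of $|v|_{L_1}$ and the total variation of
$Dv$ on $\bR^d$. We write $(u,v)=\int uv\,dx$, $Y^*$ for the formal adjoint of
$Y$, and $[Y,Z]=YZ-ZY$. Repeated indices are summed, and the constant $N$ may
change from line to line.

\section{Formulation}

Fix $T\in(0,\infty)$ and a bounded Lipschitz domain $G\subset\bR^d$. We study
\begin{equation}\label{eq}
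du_t=(L_tu_t+f_t)\,dt+(M^k_tu_t+g^k_t)\,dw^k_t\quad\text{in }(0,T]\times G,
\end{equation}
\begin{equation}\label{bc}
u_0=\psi\quad\text{in }G,\qquad u=0\quad\text{on }(0,T]\times\partial G,
\end{equation}
where $L=a^{ij}D_{ij}+b^iD_i+c$ and $M^k=\sigma^{ik}D_i+\nu^k$. Let $p\geq2$ and
$K$ be constants.

\begin{assumption}\label{as coeff}
The coefficients are $\cP\otimes\mathcal B(\bR^d)$-measurable functions on
$\Omega\times[0,T]\times\bR^d$, the matrix $a$ is symmetric, and $\sigma^i$,
$\nu$ are $l_2$-valued. The derivatives in $x$ of $a,\sigma,\nu$ of orders
$0,1,2$, and those of $b,c$ of orders $0,1$, are bounded by $K$.
\end{assumption}

\begin{assumption}\label{as par}
The matrix $\alpha^{ij}=2a^{ij}-\sigma^{ik}\sigma^{jk}$ is nonnegative definite
everywhere.
\end{assumption}

\begin{assumption}\label{as data}
The initial value $\psi$ is $\cF_0$-measurable, $f$ and $g$ are predictable,
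and $\cK_p(0,1)<\infty$, where
$$
\cK_p(s,l)=E|\psi|^p_{W^s_p(G)}
+E\int_0^T\big(|f_t|^p_{W^s_p(G)}+|g_t|^p_{W^l_p(G)}\big)\,dt .
$$
\end{assumption}

The first two assumptions are those of \cite[Theorem 2.1]{GGK} with $m=1$.
Nothing relates the coefficients to $\partial G$.

To define solutions we rearrange the equation. The matrix $\theta=\alpha^{1/2}$
is Lipschitz in $x$ (Lemma \ref{lem root}). Put
$$
S_k=\sigma^{ik}D_i,\qquad X_j=\theta^{ij}D_i,\qquad
L_0=a^{ij}D_{ij}+(b^i-\sigma^{ik}\nu^k)D_i .
$$
We abbreviate
$$
dv=(L_0v+S_k\Gamma^k+F)\,dt+(S_kv+\Gamma^k)\,dw^k
\quad\text{to}\quad \bd v=F\,dt+\Gamma^k\,dw^k .
$$
One may think of $\bd v$ as the differential of $v$ along the characteristics.
Precisely, given an initial value $v_0$, set
\begin{align*}
\Theta_t(\varphi)=(v_0-v_t,\varphi)
&+\int_0^t\big[(v,L_0^*\varphi)+(\Gamma^k,S_k^*\varphi)+(F,\varphi)\big]\,ds\\
&+\int_0^t\big[(v,S_k^*\varphi)+(\Gamma^k,\varphi)\big]\,dw^k_s .
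\end{align*}
We write $\bd v\leq F\,dt+\Gamma^k\,dw^k$ in $\cO$ if, for each nonnegative
$\varphi\in C_0^\infty(\cO)$, $\Theta(\varphi)$ agrees $P\otimes dt$-a.e.\ with
a nonnegative nondecreasing process. The relation $\geq$ means the same for
$-\Theta(\varphi)$, and equality means $\Theta(\varphi)=0$ a.e. With
$$
\bar c=c-S_k\nu^k,\quad \bar f=f-S_kg^k,\quad
F(u)=\bar cu+\bar f,\quad \Gamma^k(u)=\nu^ku+g^k,
$$
equation \eqref{eq} reads $\bd u=F(u)\,dt+\Gamma^k(u)\,dw^k$. Here $\bar f$ is
computed in $G$ and then extended by zero.

For $\Phi\in C^2$ and regular $v,\Gamma$ the chain rule gives
\begin{multline}\label{chain}
\Phi'(v)(L_0v+S_k\Gamma^k)+\tfrac12\Phi''(v)|Sv+\Gamma|^2\\
=L_0\Phi(v)+S_k(\Phi'(v)\Gamma^k)+\tfrac12\Phi''(v)(|\Gamma|^2-|Xv|^2).
\end{multline}
Thus, formally, It\^o's formula takes the form
\begin{equation}\label{ito}
\bd\Phi(v)=\big[\Phi'(v)F+\tfrac12\Phi''(v)(|\Gamma|^2-|Xv|^2)\big]\,dt
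+\Phi'(v)\Gamma^k\,dw^k .
\end{equation}
For vector-valued $v$ the term with $\Phi''$ becomes
$\frac12\Phi''(\Gamma^k,\Gamma^k)-\frac12\Phi''(X_jv,X_jv)$.

Let $\cE$ be the set of convex $\Phi\in C^2(\bR)$ with $\Phi(0)=\Phi'(0)=0$
and with $\Phi'$, $\Phi''$ bounded.

\begin{definition}\label{def}
A solution of \eqref{eq}--\eqref{bc} is a function $u\in\bL_2(\bR^d)$ which
vanishes outside $G$, has $X_ju\in\bL_2(\bR^d)$ for all $j$, and satisfies:
\begin{enumerate}
\item[(i)] $\bd u=F(u)\,dt+\Gamma^k(u)\,dw^k$ in $G$, with initial value $\psi$;
\item[(ii)] for every $\Phi\in\cE$, in the whole of $\bR^d$ and with initial
value $\Phi(\psi)$,
$$
\bd\Phi(u)\leq\big[\Phi'(u)F(u)+\tfrac12\Phi''(u)(|\Gamma(u)|^2-|Xu|^2)\big]\,dt
+\Phi'(u)\Gamma^k(u)\,dw^k .
$$
\end{enumerate}
\end{definition}

Inside $G$, (ii) follows from (i) and is an equality (Lemma \ref{lem ito}). So
(ii) is a boundary condition. It says that the boundary may absorb but may not
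emit.

The equation is \emph{strongly parabolic} if $\alpha\geq\kappa I$ for some
$\kappa>0$. It then has a unique solution in $\mathring\bW^1_2(G)$, which is
also a solution in the above sense (see Theorem \ref{thm L2}). We denote by
$u^\kappa$ this classical solution for $L+\kappa\Delta$ in place of $L$.

\begin{theorem}\label{thm main}
Under Assumptions \ref{as coeff}--\ref{as data}, problem
\eqref{eq}--\eqref{bc} has a unique solution $u$. It has a version which is
continuous in $L_2(G)$, and
\begin{equation}\label{est Lp}
E\sup_{t\leq T}|u_t|^p_{L_p(G)}\leq N\cK_p(0,1),\qquad N=N(K,d,p,T).
\end{equation}
Moreover, $u^\kappa\to u$ in $\bL_2(G)$ as $\kappa\downarrow0$.
\end{theorem}

We say that $G$ has \emph{positive reach} if each point sufficiently close to
$\bar G$ has a unique nearest point in $\bar G$. Convex domains and $C^{1,1}$
domains have this property.

\begin{theorem}\label{thm sobolev}
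Let Assumptions \ref{as coeff}--\ref{as data} hold, and let $G$ have positive
reach.
\begin{enumerate}
\item[(i)] If $g=0$, then with $N=N(K,d,T,G)$
\begin{equation}\label{est BV}
E\sup_{t\leq T}|u_t|_{BV}\leq N\Big(E|\psi|_{BV}+E\int_0^T|f_t|_{BV}\,dt\Big).
\end{equation}
\item[(ii)] Let $0<s<1/p$, and let either $p>2$ or $g=0$. Then with
$N=N(K,d,p,s,T,G)$
\begin{equation}\label{est Ws}
\sup_{t\leq T}E|u_t|^p_{W^s_p(G)}\leq N\cK_p(s,2).
\end{equation}
\end{enumerate}
\end{theorem}

Part (ii) fails for $s=1/p$, even for constant coefficients, $f=g=0$ and
$\psi\in C_0^\infty(G)$ (Example \ref{ex jump}). Part (i) fails for $g\neq0$
(Example \ref{ex g}).

Suppose now that $\partial G$ is smooth. Let $\rho\in C^\infty(\bar G)$ be
positive in $G$ and equal to $\dist(\cdot,\partial G)$ near $\partial G$. Write
$\rho_i=D_i\rho$ and introduce the vector fields
$$
Z_i=D_i-\rho_i\rho_jD_j,\qquad Z_{d+i}=\rho D_i,\qquad i=1,\dots,d,
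$$
which are tangent to $\partial G$. For a word $I=(i_1,\dots,i_n)$ of length
$|I|=n$ put $Z_I=Z_{i_1}\cdots Z_{i_n}$.

\begin{theorem}\label{thm conormal}
In addition to Assumptions \ref{as coeff}--\ref{as data}, let $\partial G$ be
smooth and let the derivatives in $x$ of every order of the coefficients be
bounded. Suppose that for a constant $\gamma>0$
\begin{equation}\label{normal}
\alpha^{ij}\rho_i\rho_j\geq\gamma\quad\text{on }\Omega\times[0,T]\times\partial G .
\end{equation}
Then for every integer $m\geq1$
\begin{equation}\label{est co}
E\sup_{t\leq T}\sum_{|I|\leq m}|Z_Iu_t|^p_{L_p(G)}\leq N\cK_p(m,m+1),
\end{equation}
where $N$ depends only on $d,p,m,T,G,\gamma$ and the bounds for the
coefficients and their derivatives.
\end{theorem}

If the right-hand side is finite, then $\rho^{|\beta|}D^\beta u_t\in L_p(G)$
for $|\beta|\leq m$. In particular, smooth data give solutions which are smooth
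inside $G$. No compatibility conditions are required, and the equation may
degenerate completely inside $G$ and along $\partial G$.
By Example \ref{ex jump}, $\alpha$ cannot be replaced with $a$ in \eqref{normal}.
The matrix $a$ does, however, force the solution to vanish at the boundary.

\begin{proposition}\label{prop trace}
If $\partial G$ is smooth, then the solution in Theorem \ref{thm main} satisfies
$$
\lim_{\eps\downarrow0}\frac1\eps\,E\int_0^T\!\!\int_{G\cap\{\rho<\eps\}}
a^{ij}\rho_i\rho_j\,u^2\,dx\,dt=0 .
$$
\end{proposition}

\begin{remark}
We do not know whether \eqref{est Ws} holds for $p=2$ and $g\neq0$, and
$W^2_p$ is probably more than is needed of $g$. Note also that
Assumption \ref{as par} is imposed outside $G$ too. This excludes equations
such as $\partial_tu=xD^2u$ on $(0,1)$.
\end{remark}

\section{Examples}

In this section $d=1$, $G=(0,1)$, and there is one Wiener process.

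\begin{example}\label{ex jump}
Let $d\xi_t=\beta_t\,dt+\varsigma_t\,dw_t$, $\xi_0=0$, with bounded predictable
$\beta$ and $\varsigma$. Consider the equation
\begin{equation}\label{ex eq}
du=(\tfrac12\varsigma^2D^2u-\beta Du)\,dt-\varsigma Du\,dw,
\end{equation}
for which $\alpha=0$. Let $\tau(y)$ be the first exit time of $y+\xi$ from $G$.
The solution is given by $u_t(y+\xi_t)=\psi(y)\mathbf 1_{t<\tau(y)}$. Indeed,
It\^o's formula for $\varphi(y+\xi_t)$ yields (ii) of Definition \ref{def} with
$$
\Theta_t(\varphi)=\int_G\Phi(\psi(y))\,\mathbf 1_{\tau(y)\leq t}\,
\varphi(y+\xi_{\tau(y)})\,dy .
$$
The same computation with $\Phi(r)=r$ and $\varphi\in C_0^\infty(G)$ yields (i).

Take $\xi=w$ and a nonzero $\psi\in C_0^\infty(G)$. For each $t>0$, with
positive probability $u_t$ has a jump at the interior point
$w_t-\min_{s\leq t}w_s$. It then belongs to no $W^{1/p}_p(G)$.
\end{example}

\begin{example}\label{ex g}
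For $du=-Du\,dt+dw$ and $\psi=0$, the same verification along the lines $x=y+t$
gives $u_t(x)=w_t-w_{(t-x)_+}$. For $t>0$ this function almost surely has
unbounded variation.
\end{example}

\begin{example}\label{ex sticky}
Fichera's rule prescribes $u=0$ where $a^{ij}n_in_j>0$, $n$ being the outer
normal. It also prescribes $u=0$ on the inflow part of the boundary, where
$a^{ij}n_in_j=0$ and $(b^i-D_ja^{ij})n_i>0$. Proposition \ref{prop trace}
confirms the first requirement. The second is in general impossible to meet.

Let $\xi\geq0$ be a sticky Brownian motion,
$$
d\xi_t=\mathbf 1_{\xi_t=0}\,dt+\mathbf 1_{\xi_t>0}\,dw_t,\qquad \xi_0=0,
$$
which exists on a suitable filtered space \cite{EP}. Let $\tau$ be its hitting
time of $1/2$, and consider \eqref{ex eq} with $\psi=1$. On the set
$\Sigma=\{(\omega,t):t<\tau\wedge T,\ \xi_t=0\}$ the equation is
$\partial_tu=-Du$, so $x=0$ is an inflow point. This set has positive measure.
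Otherwise $\xi_{t\wedge\tau\wedge T}$ would be a nonnegative martingale starting
from zero, so it would vanish, and $\Sigma$ would have full measure.

Now let $u\in\bL_2(G)$ be \emph{any} solution of \eqref{ex eq} in $G$ with
initial value $1$, whatever its boundary behaviour. For
$\varphi\in C_0^\infty(0,1/2)$, the It\^o--Wentzell formula \cite{K11} shows
that $(u_t,\varphi(\cdot-\xi_t))$ is constant for $t\leq\tau$. Hence $u_t=1$ on
$(0,1/2)$ for almost all $(\omega,t)\in\Sigma$.
\end{example}

\section{Preliminaries}

We begin with the standard facts on strongly parabolic equations. See
\cite{KR1} and \cite{Ro} for (i), and \cite{K13} for (ii).

\begin{theorem}\label{thm L2}
Let $\cO$ be $G$ or $\bR^d$.
\begin{enumerate}
\item[(i)] Let the equation be strongly parabolic, and let
$\psi\in L_2(\Omega\times\cO)$, $f\in\bW^{-1}_2(\cO)$, $g\in\bL_2(\cO)$. Then
\eqref{eq}, considered in $\cO$, has a unique solution
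$u\in\mathring\bW^1_2(\cO)$ with $u_0=\psi$. The map from the data to $u$ is
bounded into $\mathring\bW^1_2(\cO)\cap L_2(\Omega;C([0,T];L_2))$. If
$\cO=\bR^d$, all derivatives of the coefficients are bounded, and all
derivatives of the data are square integrable, then $u\in\bW^n_2$ for all $n$.
\item[(ii)] Let $v\in\mathring\bW^1_2(\cO)$ be $\bR^M$-valued, with
$v_0\in L_2(\Omega\times\cO)$ and $dv=(f^0+D_if^i)\,dt+g^k\,dw^k$ for some
$f^i,g\in\bL_2(\cO)$. Let $\Phi\in C^2(\bR^M)$ have bounded second derivatives,
with $\Phi(0)=0$ and $\Phi'(0)=0$, and let $\varphi\in C^1_b(\bR^d)$. Then
It\^o's formula holds for $(\Phi(v_t),\varphi)$, the term with $D_if^i$ being
read as $-(f^i,D_i(\varphi\Phi'(v)))$.
\end{enumerate}
\end{theorem}

In (ii) the function $\varphi$ need not vanish on $\partial\cO$.

\begin{lemma}\label{lem root}
We have $|D\theta|\leq N(K,d)$. If $\alpha$ is smooth and nondegenerate, then
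the first derivatives of the matrices $\theta D_l\theta$ are bounded by $N(K,d)$.
\end{lemma}

\begin{proof}
The first statement is the theorem of Freidlin \cite{Fr} and Phillips and
Sarason \cite{PS}. Differentiating $\theta^2=\alpha$ twice, we find that
$\theta D_{ln}\theta+(D_{ln}\theta)\theta$ is bounded by $N$. In an eigenbasis
of $\theta(x)$, with eigenvalues $\lambda_i>0$, its entries are
$(\lambda_i+\lambda_j)(D_{ln}\theta)^{ij}$. They dominate the entries
$\lambda_i(D_{ln}\theta)^{ij}$ of $\theta D_{ln}\theta$.
\end{proof}

For symmetric matrices $V$ we get Oleinik's inequality in the form
\begin{equation}\label{oleinik}
D_l\alpha^{ij}V_{ij}=2D_l\theta^{jk}\,\theta^{ik}V_{ij},\qquad
|D_l\alpha^{ij}V_{ij}|\leq N|\theta V| .
\end{equation}

Next we decompose
$$
L_0=\tfrac12S_kS_k+A,\qquad A=-\tfrac12X_j^*X_j+B,
$$
where $B$ is a vector field with bounded Lipschitz coefficients. Let $\Pi$ be a
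linear operator in $x$ which does not depend on $(\omega,t)$. We have
$$
\Pi S_kS_k=S_kS_k\Pi+2S_k[\Pi,S_k]+[[\Pi,S_k],S_k].
$$
Hence $\bd v=F\,dt+\Gamma^k\,dw^k$ implies
$\bd(\Pi v)=F_\Pi\,dt+\Gamma_\Pi^k\,dw^k$ with
\begin{equation}\label{commute}
\begin{aligned}
\Gamma^k_\Pi&=\Pi\Gamma^k+[\Pi,S_k]v,\\
F_\Pi&=\Pi F+[\Pi,S_k]\Gamma^k+\tfrac12[[\Pi,S_k],S_k]v+[\Pi,A]v .
\end{aligned}
\end{equation}
We will use this for derivatives and for mollifiers. Let $\zeta(x,z)\geq0$ be
smooth with bounded derivatives, vanish for $|z|\geq1$, and satisfy
$\int\zeta(x,z)\,dz=1$. Put
$$
J_\eps v(x)=\int\zeta(x,z)v(x-\eps z)\,dz .
$$

\begin{lemma}\label{lem comm}
Let $1\leq r<\infty$. The operators $J_\eps-1$, $[J_\eps,X_j]$,
$[J_\eps,X^*_j]$, $[J_\eps,B]$, $[J_\eps,S]$ and $[[J_\eps,S_k],S_k]$ are
uniformly bounded in $\bL_r(\bR^d)$ and tend strongly to zero as
$\eps\downarrow0$.
\end{lemma}

\begin{proof}
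Let $Y=y^iD_i$ have bounded Lipschitz coefficients. Integration by parts shows
that $[Y,J_\eps]$ has the same form as $J_\eps$, with $\zeta$ replaced by
$$
y^i(x)\partial_{x^i}\zeta+\frac{y^i(x)-y^i(x-\eps z)}{\eps}\,\partial_{z^i}\zeta
+(\dv y)(x-\eps z)\,\zeta .
$$
This kernel is bounded uniformly in $\eps$. If $Dy$ is Lipschitz, as it is for
$S$, the kernel is also uniformly Lipschitz in $(x,z)$, and the computation can
be repeated. Finally, $X_j^*+X_j$ is multiplication by a bounded function. This
proves the uniform bounds in $L_r$. For fixed $(\omega,t)$ all the operators
tend to zero on $C_0^\infty$, hence on $L_r$. Dominated convergence completes
the proof.
\end{proof}

Call a relation $\bd v\leq F\,dt+\Gamma^k\,dw^k$ in $\cO$ \emph{admissible} if
$v,v_0,F,\Gamma$ vanish outside $G$ and
$$
v,\Gamma\in\bL_2(\cO),\qquad F,Xv\in\bL_1(\cO),\qquad
v_0\in L_2(\Omega\times\cO).
$$
The same term is used for $\geq$ and $=$. Test such a relation with the kernel
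of $J_\eps$ at a point $x$ with $\dist(x,\bR^d\setminus\cO)>\eps$. Since
$$
[J_\eps,A]v=[J_\eps,B]v-\tfrac12[J_\eps,X_j^*]X_jv-\tfrac12X_j^*[J_\eps,X_j]v,
$$
formulas \eqref{commute} give, for $v^\eps=J_\eps v$ at such points,
\begin{equation}\label{moll}
\bd v^\eps\leq(F^\eps-\tfrac12X_j^*r^{\eps j})\,dt+\Gamma^{\eps k}\,dw^k,
\qquad r^{\eps j}=[J_\eps,X_j]v .
\end{equation}
The functions $\Gamma^\eps$ and $r^\eps$ are Lipschitz in $x$. By
Lemma \ref{lem comm},
\begin{equation}\label{moll conv}
v^\eps\to v,\quad\Gamma^\eps\to\Gamma,\quad r^\eps\to0\quad\text{in }\bL_2,
\qquad F^\eps\to F\quad\text{in }\bL_1 .
\end{equation}

\begin{lemma}\label{lem ito}
Let $\bd v=F\,dt+\Gamma^k\,dw^k$ in $G$, with $v,Xv,F,\Gamma\in\bL_2(G)$ and
$v_0\in L_2(\Omega\times G)$. Then \eqref{ito} holds in $G$ for $\Phi\in\cE$.
It holds for $\Phi(r)=r^2$ if also $v,\Gamma\in\bL_4(G)$. If in the latter case
$v$ is weakly continuous in $L_2(G)$, then $(v_t^2,\varphi)$ is almost surely
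continuous for each $\varphi\in C_0^\infty(G)$.
\end{lemma}

\begin{proof}
Now \eqref{moll} is an equality. Moreover, $F^\eps\to F$ in $\bL_2$, and
$Xv^\eps=J_\eps Xv-r^\eps\to Xv$ in $\bL_2$ on the support of $\varphi$. Apply
It\^o's formula to $\Phi(v^\eps_t(x))$, use \eqref{chain}, and integrate against
$\varphi$. We obtain \eqref{ito} for $v^\eps$ with the additional drift
$-\frac12(r^{\eps j},X_j(\varphi\Phi'(v^\eps)))$, which tends to zero. In both
cases $\Phi(v^\eps)\to\Phi(v)$ and $\Phi'(v^\eps)\Gamma^\eps\to\Phi'(v)\Gamma$ in
$\bL_2$. So all time integrals converge uniformly in $t$, in probability. If
$v$ is weakly continuous, then the identity for $v^\eps$ holds for all $t$, and
$v^\eps_t\to v_t$ in $L_2$ for each $t$. This gives the last statement.
\end{proof}

The geometry of $G$ enters Theorem \ref{thm sobolev} through the next lemma.
If $G$ has positive reach, fix $r_0>0$ such that the nearest point of $\bar G$
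is unique within distance $2r_0$ of $\bar G$. Otherwise let $r_0=1$. Put
$$
\chi=\min\{\dist(\cdot,G),r_0/2\}.
$$

\begin{lemma}\label{lem geom}
If $G$ has positive reach, then there is $N_0=N_0(d,r_0)$ such that for all
$v\in W^1_{1,\mathrm{loc}}(\bR^d)$
\begin{equation}\label{geom}
\int|v||D\chi|\,dx\leq\int\chi\,(|Dv|+N_0|v|)\,dx .
\end{equation}
The same is true for the convolution of $\chi$ with any nonnegative
$C_0^\infty$ function.
\end{lemma}

\begin{proof}
Let $\delta=\dist(\cdot,G)$ and let $\pi$ be the nearest point map. By
\cite[Theorem 4.8]{Fe}, on $\{0<\delta<r_0\}$ we have $\delta D\delta=x-\pi(x)$,
the map $\pi$ is constant in the direction of $D\delta$, and its local Lipschitz
constant is at most $r_0/(r_0-\delta)$. Thus $D\pi$ has rank at most $d-1$, and
$$
\delta\Delta\delta=d-1-\operatorname{tr}D\pi\geq-(d-1)\delta/(r_0-\delta).
$$
Let $0\leq\phi\leq1$ be smooth, equal to $1$ on $[0,r_0/2]$ and to $0$ beyond
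$3r_0/4$. On $\{\delta>0\}$ the field $n=\phi(\delta)D\delta$ satisfies
$|n|\leq1$, $\dv n\geq-N_0$ and $n\cdot D\chi=|D\chi|$. Therefore
$$
\int|v|\,n\cdot D(\chi-\eps)_+\,dx
=-\int(\chi-\eps)_+(n\cdot D|v|+|v|\dv n)\,dx
\leq\int\chi(|Dv|+N_0|v|)\,dx .
$$
Let $\eps\downarrow0$. The last statement follows by averaging \eqref{geom} over
translates of $\chi$.
\end{proof}

\section{The main estimates}

The first estimate compares a subsolution on $\bR^d$ which vanishes outside $G$
with a nonnegative supersolution in $G$. Nothing is assumed about the latter at
the boundary.

\begin{lemma}\label{lem comp}
Suppose that we have admissible relations
$$
\bd U\leq F_U\,dt+\Gamma^k_U\,dw^k\ \text{ in }\bR^d,\qquad
\bd W\geq F_W\,dt+\Gamma^k_W\,dw^k\ \text{ in }G,
$$
where $W\geq0$ and $U_0\leq W_0$. Suppose that, for a constant $C$ and a
function $h\geq0$, on $\{U>W\}$
$$
F_U-F_W\leq C(U-W)+h,\qquad|\Gamma_U-\Gamma_W|\leq C(U-W)+h .
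$$
Then for $r>2$ and almost every $t$
$$
E\int_G(U_t-W_t)_+^r\,dx\leq N(C,K,d,r,T)\,E\int_0^T\!\!\int_Gh^r\,dx\,ds .
$$
In particular, $U\leq W$ if $h=0$.
\end{lemma}

\begin{proof}
We first choose the mollifier. Cover $\partial G$ by finitely many charts in
which, after a rotation, $G=\{x^d>\phi(x')\}$ with $\phi$ Lipschitz with
constant $\ell$. For each chart take a smooth probability density supported in
the ball with centre $e_d/2$ and radius $1/(8+8\ell)$. Away from $\partial G$
take any such density supported in the unit ball. Glue these by a partition of
unity in $x$ to get $\zeta(x,z)$. If $x^d-\phi(x')\leq\eps/4$ in a chart, then
$x-\eps z\notin G$ for all $z$ in the corresponding ball. Hence there is
$\delta>0$ such that, for small $\eps$,
$$
J_\eps U(x)=0\quad\text{if }\dist(x,\bR^d\setminus G)\leq3\delta\eps .
$$
Put
$$
G_\eps=\{x:\dist(x,\bR^d\setminus G)>2\delta\eps\},\qquad
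v=J_\eps U-J_{\delta\eps}W .
$$
Since $W\geq0$, the function $v_+$ has compact support in $G_\eps$. By
\eqref{moll}, in $G_\eps$
$$
\bd v\leq(F^\eps-\tfrac12X_j^*r^{\eps j})\,dt+\Gamma^{\eps k}\,dw^k .
$$
Here \eqref{moll conv} holds with the limits $U-W$, $F=F_U-F_W$ and
$\Gamma=\Gamma_U-\Gamma_W$.

For $n\geq1$ let $\eta(y)=y_+^r(1+y_+/n)^{1-r}$. This is a nondecreasing convex
$C^2$ function with bounded $\eta'$ and $\eta''$. For $y\geq0$ we have, with
$N=N(r)$,
$$
y\eta'+y^2\eta''\leq N\eta,\qquad\eta'\leq Ny^{r-1},\qquad\eta''\leq Ny^{r-2}.
$$
Considering the cases $h\leq y$ and $h>y$, we deduce
\begin{equation}\label{eta}
\eta'(y)(y+h)+\eta''(y)(y+h)^2\leq N(\eta(y)+h^r).
\end{equation}

For fixed $x\in G_\eps$, the process $v_t(x)$ agrees a.e.\ with a continuous
semimartingale minus a nonnegative nondecreasing process. As $\eta$ is
nondecreasing, the latter process contributes only nonpositive terms to It\^o's
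formula for $\eta(v_t(x))$. Take expectations, integrate over $G_\eps$, and use
\eqref{chain}. Because $\eta(v)$ has compact support in $G_\eps$, we may
integrate by parts with no boundary terms. We use $|L_0^*1|+|S^*1|\leq N$ and
$$
-\tfrac12\eta''(v)\big(|Xv|^2+r^{\eps j}X_jv\big)\leq\eta''(v)|r^\eps|^2 .
$$
The result is that, for almost every $t$,
\begin{multline*}
E\int_G\eta(v_t)\,dx\leq E\int_G\eta(v_0)\,dx\\
+E\int_0^t\!\!\int_G\big[N\eta(v)+\eta'(v)(F^\eps+N|\Gamma^\eps|)
+\eta''(v)(|\Gamma^\eps|^2+|r^\eps|^2)\big]\,dx\,ds .
\end{multline*}
Let $\eps\downarrow0$ and apply \eqref{eta}. The integrable function
$y(t)=E\int_G\eta(U_t-W_t)\,dx$ then satisfies
$$
y(t)\leq N\int_0^ty(s)\,ds+NE\int_0^T\!\!\int_Gh^r\,dx\,ds
\quad\text{for almost every }t.
$$
Apply Gronwall's lemma and let $n\to\infty$.
\end{proof}

In the remaining three lemmas the equation is strongly parabolic, but
\emph{the constants do not depend on the lower bound of $\alpha$}.

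\begin{lemma}\label{lem energy}
Let $\cO$ be $G$ or $\bR^d$, and let $V\geq0$ be a bounded function of $x$. Let
$Y$ be a vector field with bounded Lipschitz predictable coefficients such that
$|Y\varphi|\leq C|X\varphi|$ for all $\varphi$. Let $v\in\mathring\bW^1_2(\cO)$
be $\bR^M$-valued, with $v_0\in L_2(\Omega\times\cO)$, and satisfy
$$
\bd v=(F+Y^*H-Vv)\,dt+\Gamma^k\,dw^k\quad\text{in }\cO,
$$
$$
|F|\leq C(|v|+|Xv|)+h,\qquad|H|+|\Gamma|\leq C|v|+\eps|Xv|+h
$$
with $h\in\bL_2(\cO)$. If $\eps\leq\eps_0(C,p)$, then
$$
E\sup_{t\leq T}|v_t|_{L_p}^p
+E\int_0^T\!\!\int|v|^{p-2}(|Xv|^2+V|v|^2)\,dx\,dt
\leq N\big(E|v_0|^p_{L_p}+|h|^p_{\bL_p}\big)
$$
with $N=N(C,K,d,p,T)$.
\end{lemma}

\begin{proof}
Let $\mu=(|v|/(1+|v|/n))^{p-2}$ and $\Phi(v)=\mu|v|^2$. Direct computation gives
$$
2\mu I\leq\Phi''\leq p^2\mu I,\quad|\Phi'|\leq p\mu|v|,\quad
\Phi'\cdot v\geq2\Phi,\quad\mu h^2\leq\Phi+h^p .
$$
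By Theorem \ref{thm L2} (ii) and \eqref{chain}, the drift of
$y_t=\int\Phi(v_t)\,dx$ is the integral of
$$
\Phi L_0^*1+\Phi'\cdot(\Gamma^kS_k^*1+F-Vv)+\Phi''(Yv,H)
+\tfrac12\Phi''(\Gamma^k,\Gamma^k)-\tfrac12\Phi''(X_jv,X_jv).
$$
For small $\eps$, by Young's inequality, this expression is at most
$$
N(\Phi+h^p)-\tfrac12\mu|Xv|^2-2V\Phi .
$$
The density of the quadratic variation of $y$ is
$$
\sum_k\Big(\int(\Phi S_k^*1+\Phi'\cdot\Gamma^k)\,dx\Big)^2
\leq Ny\int(\Phi+\mu|Xv|^2+h^p)\,dx .
$$
Stopping, taking expectations and using Gronwall's lemma, we bound
$\sup_tEy_t$ and $E\int\!\!\int(\mu|Xv|^2+V\Phi)$. Then the Davis inequality
bounds $E\sup_ty_t$. It remains to let $n\to\infty$.
\end{proof}

The next lemma is the key to Theorem \ref{thm sobolev}.

\begin{lemma}\label{lem BV}
Let $G$ have positive reach, $g=0$ and $\lambda\geq0$. Let
$u\in\bW^1_2(\bR^d)$ solve \eqref{eq} in $\bR^d$, with $L-\lambda\chi$ in place
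of $L$ and with $u_0=\psi$. Then \eqref{est BV} holds with a constant
independent of $\lambda$.
\end{lemma}

\begin{proof}
Mollify in $x$ the coefficients, the data and $\chi$. This preserves the bounds
in Assumption \ref{as coeff} and inequality \eqref{geom}. By Jensen's inequality
it also preserves the lower bound of $\alpha$. The solutions converge by
Theorem \ref{thm L2} (i), and the $BV$ norm is lower semicontinuous. So we may
assume that all these functions are smooth and that $u\in\bW^n_2$ for all $n$.

Let $v=(v^0,\dots,v^d)=(u,Du)$ and $V=\lambda\chi$. By \eqref{commute} with
$\Pi=D_l$, and by \eqref{oleinik},
$$
\bd v=\big[q-Vv-(0,uDV)+(f,Df)+\tilde F\big]\,dt+\tilde\Gamma^k\,dw^k .
$$
Here $|\tilde F|+|\tilde\Gamma|\leq N|v|$, $q^0=0$, and for $l\geq1$
$$
q^l=\tfrac12D_l\alpha^{ij}D_{ij}u=\theta^{ik}D_l\theta^{jk}D_iv^j .
$$
For $\delta>0$ put
$$
R=(\delta^2+|v|^2)^{1/2},\qquad\Phi(v)=R-\delta,\qquad e=\Phi'(v)=v/R,
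$$
and $Q=\Phi''(X_kv,X_kv)$. We have $|v|^2/R\leq2\Phi$ and $0\leq\Phi''\leq I/R$.
Since $X_ke=\Phi''X_kv$, it follows that
$$
|Xe|^2\leq Q/R .
$$
Integrating by parts and using both statements of Lemma \ref{lem root}, we get
\begin{align*}
\int e\cdot q\,dx
&=-\int v^j\big[D_l\theta^{jk}X_ke^l+e^lD_i(\theta^{ik}D_l\theta^{jk})\big]\,dx\\
&\leq N\int\big[|v|(Q/R)^{1/2}+|v|^2/R\big]\,dx
\leq\int(\tfrac12Q+N\Phi)\,dx .
\end{align*}
The term $\frac12Q$ is cancelled by the term $-\frac12Q$ in \eqref{ito}. Also
$|e\cdot\tilde F|+\Phi''(\tilde\Gamma^k,\tilde\Gamma^k)\leq N\Phi$. Hence the
drift of $\int\Phi(v)\,dx$ is at most
$$
\int\big[N\Phi(v)+|f|+|Df|+|u||DV|-V|v|^2/R\big]\,dx .
$$
Similarly, with $R_0=(\delta^2+u^2)^{1/2}$, the drift of
$\int(R_0-\delta)\,dx$ is at most
$$
\int\big[N(R_0-\delta)+|f|-Vu^2/R_0\big]\,dx .
$$
Let $N_0$ be the constant in \eqref{geom}, and put
$y_t=\int[\Phi(v_t)+N_0(R_0-\delta)]\,dx$. Then
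$$
dy_t\leq\big(Ny_t+N|f_t|_{W^1_1}+\beta^\delta_t\big)\,dt+dm_t,
\qquad d[m]_t\leq Ny_t^2\,dt,
$$
where $m$ is a local martingale and
$$
\beta^\delta=\lambda\Big(\int\big[|u||D\chi|-\chi|v|^2/R
-N_0\chi u^2/R_0\big]\,dx\Big)_+ .
$$
The Davis inequality and Gronwall's lemma give
$$
E\sup_{t\leq T}y_t\leq NE\Big(|\psi|_{W^1_1}
+\int_0^T\big(|f_t|_{W^1_1}+\beta^\delta_t\big)\,dt\Big).
$$
Only $\beta^\delta$ involves $\lambda$. By monotone convergence and
\eqref{geom}, $\beta^\delta\downarrow0$ as $\delta\downarrow0$. Moreover,
$\beta^\delta\leq\lambda|D\chi|_{L_2}|u|_{L_2}$, which is integrable. Letting
$\delta\downarrow0$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem conormal}
Under the assumptions of Theorem \ref{thm conormal}, the solution
$u\in\mathring\bW^1_2(G)$ of the strongly parabolic problem satisfies
\eqref{est co}.
\end{lemma}

\begin{proof}
We may assume that $\cK_p(m,m+1)<\infty$. We first show that
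$Z_Iu\in\mathring\bW^1_2(G)$ for $|I|\leq m$, with a bound that may depend on
the lower bound of $\alpha$.

Let $Z$ be one of the $Z_i$. Its flow $e^{\eps Z}$ consists of diffeomorphisms
of $\bar G$. Suppose that $v\in\mathring\bW^1_2(G)$ solves the problem with data
such that both they and their images under $Z$ lie in the spaces of
Theorem \ref{thm L2} (i). Then $v\circ e^{\eps Z}$ solves a problem whose
coefficients and data differ from the original ones by $O(\eps)$. Hence
$v\circ e^{\eps Z}-v=O(\eps)$ in $\mathring\bW^1_2(G)$, and
$Zv\in\mathring\bW^1_2(G)$. Now $Z_Iu$ solves the problem with the free terms
$Z_If+[Z_I,L]u$ and $Z_Ig+[Z_I,M]u$. The operators $Z[Z_I,L]$ and $Z[Z_I,M]$
are sums of operators of order two and one, respectively, applied to $Z_{I'}$
with $|I'|\leq|I|$. So our claim follows by induction.

Below, a \emph{smooth} coefficient is a predictable function whose derivatives
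in $x$ are bounded in terms of the quantities listed in
Theorem \ref{thm conormal}. Take a smooth cutoff $\phi$ which equals $1$ near
$\partial G$ and is supported where $\alpha^{kl}\rho_k\rho_l\geq\gamma/2$. Put
$$
Y=\frac{\phi\,\alpha^{ij}\rho_i}{\alpha^{kl}\rho_k\rho_l}\,D_j,\qquad
\Lambda_i=D_i-\rho_iY .
$$
Then $|Y\varphi|\leq N|X\varphi|$, and the fields $\Lambda_i$ are tangent to
$\partial G$.

Let $\cD^n$ be the set of linear combinations of $Z_I$, $|I|\leq n$, with smooth
coefficients ($\cD^n=\{0\}$ for $n<0$). Set
$$
\cD^n_j=\cD^n+Y\cD^{n-1}+\dots+Y^j\cD^{n-j}.
$$
Every smooth tangent field lies in $\cD^1$, because
$y^iD_i=y^iZ_i+(y^i\rho_i/\rho)\rho_jZ_{d+j}$. Every smooth field lies in
$\cD^1_1$, because $D_i=\Lambda_i+\rho_iY$. The bracket of two tangent fields is
tangent. It follows that
$$
\cD^n_j\cD^{n'}_{j'}\subset\cD^{n+n'}_{j+j'},\qquad
[\cD^n_j,\cD^{n'}_{j'}]\subset\cD^{n+n'-1}_{j+j'} .
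$$
With the pointwise notation
$$
\langle u\rangle_n=\sum_{|I|\leq n}|Z_Iu|,\qquad
\langle Xu\rangle_n=\sum_{|I|\leq n}|XZ_Iu|,
$$
every $\Pi\in\cD^n_1$ satisfies
$|\Pi u|\leq N(\langle u\rangle_n+\langle Xu\rangle_{n-1})$.

Apply \eqref{commute} to $\Pi=Z_I$ with $|I|=n\leq m$. The terms containing the
data are bounded by $Nh$, where $h$ is the sum of the magnitudes of the
derivatives of $f$ up to order $m$ and of $g$ up to order $m+1$. Apart from
these terms,
$$
\Gamma_\Pi\in\cD^n_1u,\qquad F_\Pi\in[Z_I,A]u+\cD^n_2u .
$$
Modulo $\cD^n_2$, the operator $[Z_I,A]$ is a sum of terms
$Q^{ij}D_{ij}Z_{I'}$ with $|I'|=n-1$. Here $Q^{ij}D_{ij}$ is the principal part
of $[Z,A]$ for one of our fields $Z=z^lD_l$, that is,
$$
2Q^{ij}=Z\alpha^{ij}-\alpha^{il}D_lz^j-\alpha^{jl}D_lz^i .
$$
By \eqref{oleinik}, $|Q^{ij}V_{ij}|\leq N|\theta V|$ for symmetric $V$.
Substituting $D_i=\Lambda_i+\rho_iY$, we get
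$$
Q^{ij}D_{ij}Z_{I'}\in Q^{ij}\Lambda_i\Lambda_jZ_{I'}+Y\cD^n_1+\cD^n .
$$
Take $V_{ij}=\frac12(\Lambda_i\Lambda_j+\Lambda_j\Lambda_i)Z_{I'}u$. It differs
from $\Lambda_i\Lambda_jZ_{I'}u$ by at most $N\langle u\rangle_n$, and
$\theta^{ik}\Lambda_i=X_k-\theta^{ik}\rho_iY$. Therefore
$$
|Q^{ij}\Lambda_i\Lambda_jZ_{I'}u|\leq N|\theta V|
\leq N(\langle u\rangle_n+\langle Xu\rangle_n).
$$
Finally, $\cD^n_2\subset Y\cD^n_1+\cD^n$, and $Y+Y^*$ is multiplication by a
bounded function. Altogether,
$$
\bd(Z_Iu)=(F_I+Y^*H_I)\,dt+\Gamma^k_I\,dw^k,
$$
$$
|F_I|\leq N(\langle u\rangle_n+\langle Xu\rangle_n+h),\qquad
|H_I|+|\Gamma_I|\leq N(\langle u\rangle_n+\langle Xu\rangle_{n-1}+h).
$$
For $\eps\in(0,1)$ consider the vector $v=(\eps^{|I|}Z_Iu)_{|I|\leq m}$. It
satisfies the conditions of Lemma \ref{lem energy}, with $C$ independent of
$\eps$ and with $N\eps$, $Nh$ in place of $\eps$, $h$. Fixing a small $\eps$, we
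obtain \eqref{est co}.
\end{proof}

\section{Proof of Theorems \ref{thm main}, \ref{thm sobolev} and
\ref{thm conormal}}

\begin{proof}[Proof of Theorem \ref{thm main}]
In this proof $\bar f$ and $g$ may be arbitrary elements of $\bL_p(G)$.
Definition \ref{def} makes sense for such data.

We start with uniqueness. Let $u$ and $u'$ be solutions, and let $z=(u-u')/2$.
Take $\Phi(r)=(1+r^2)^{1/2}-1$ and put
$$
U=\tfrac12(\Phi(u)+\Phi(u')),\qquad W=U-\Phi(z).
$$
Since $\Phi$ is even and convex, $W\geq0$. By Definition \ref{def} (ii), $U$
satisfies an admissible inequality in $\bR^d$. By Lemma \ref{lem ito} it is an
equality in $G$. That lemma also applies to $z$, since
$\bd z=\bar cz\,dt+\nu^kz\,dw^k$ in $G$ and $z_0=0$. Subtracting, we get an
admissible equality for $W$ in $G$, with $U_0=W_0$ and
$$
F_U-F_W\leq\bar cz\Phi'(z)+\tfrac12|\nu|^2z^2\Phi''(z),\qquad
\Gamma_U-\Gamma_W=\nu z\Phi'(z).
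$$
Now $0\leq z^2\Phi''(z)\leq z\Phi'(z)\leq2\Phi(z)=2(U-W)$. So
Lemma \ref{lem comp} applies with $h=0$, and gives $z=0$.

For existence, let $\kappa_n\in(0,1]$ tend to zero, and let
$u^n\in\mathring\bW^1_2(\cO)$ solve
\begin{equation}\label{approx}
\bd u^n=(\kappa_n\Delta u^n-V_nu^n+F(u^n))\,dt+\Gamma^k(u^n)\,dw^k
\ \text{ in }\cO,\qquad u^n_0=\psi .
\end{equation}
We treat two schemes at once. In the \emph{viscous} scheme $\cO=G$ and $V_n=0$,
so that $u^n=u^{\kappa_n}$. In the \emph{penalized} scheme $\cO=\bR^d$ and
$V_n=n\chi$. Apply Lemma \ref{lem energy} with $a+\kappa_nI$ in place of $a$.
It gives
\begin{equation}\label{unif}
E\sup_{t\leq T}|u^n_t|^p_{L_p}\leq
N\big(E|\psi|^p_{L_p}+|\bar f|^p_{\bL_p}+|g|^p_{\bL_p}\big),
\end{equation}
and shows that $Xu^n$ and $V_n^{1/2}u^n$ are bounded in $\bL_2(\bR^d)$.

Let $\Phi\in\cE$ or $\Phi(r)=r^2$. Then $r\Phi'(r)\geq0$ and $\Phi''\geq0$. By
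Theorem \ref{thm L2} (ii), in both schemes we have, in the whole of $\bR^d$,
\begin{multline}\label{approx ito}
\bd\Phi(u^n)\leq\big[\kappa_n\Delta\Phi(u^n)+\Phi'(u^n)F(u^n)
+\tfrac12\Phi''(u^n)(|\Gamma(u^n)|^2-|Xu^n|^2)\big]\,dt\\
+\Phi'(u^n)\Gamma^k(u^n)\,dw^k .
\end{multline}
The processes which agree a.e.\ with nonnegative nondecreasing ones form a
closed convex subset of $L_1(\Omega\times(0,T))$, hence a weakly closed one. So
an inequality like \eqref{approx ito} passes to the limit if its left-hand side
and its $dw$-coefficient converge weakly in $\bL_2$, and its drift converges
weakly in $\bL_1$, locally in $x$. The term with $\kappa_n\Delta$ is moved to
the test function and disappears.

\emph{Step 1: strong convergence for bounded data.} By \eqref{unif} with
$p=2$ and $p=4$, along a subsequence we have the weak convergences
$$
u^n\to u\ \text{ in }\bL_2\cap\bL_4,\qquad Xu^n\to Xu\ \text{ in }\bL_2,
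\qquad(u^n)^2\to U\ \text{ in }\bL_2 .
$$
Here $U\geq u^2$, and $U=0$ outside $G$. The functions $X(u^n)^2$ are bounded in
$\bL_{4/3}$, so $XU\in\bL_1$. By linearity $u$ satisfies
Definition \ref{def} (i). In \eqref{approx ito} take $\Phi(r)=r^2$ and use
$-|Xu^n|^2\leq|Xu|^2-2X_ju\,X_ju^n$. In the limit we get, in $\bR^d$,
\begin{multline*}
\bd U\leq\big[(2\bar c+|\nu|^2)U+2u(\bar f+\nu^kg^k)+|g|^2-|Xu|^2\big]\,dt\\
+2(\nu^kU+ug^k)\,dw^k,
\end{multline*}
with $U_0=\psi^2$. By Lemma \ref{lem ito}, $W=u^2$ satisfies the same relation
in $G$, with equality and with $W$ in place of $U$. Lemma \ref{lem comp} yields
$U\leq u^2$. Thus $U=u^2$, and $u^n\to u$ strongly in $\bL_2(G)$. Outside $G$
this convergence follows from $U=0$ and from the bound for $V_n^{1/2}u^n$.

\emph{Step 2: strong limits are solutions.} Let $u^n\to u$ in $\bL_2(\bR^d)$
along a subsequence, and let $\Phi\in\cE$. Then $Xu^n\to Xu$ weakly in $\bL_2$.
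Hence $\xi^n=\Phi''(u^n)^{1/2}Xu^n$ converges weakly to $\xi=\Phi''(u)^{1/2}Xu$.
Use $-|\xi^n|^2\leq|\xi|^2-2\xi\cdot\xi^n$ in \eqref{approx ito}. All the other
terms converge strongly, and we obtain Definition \ref{def} (ii). Condition (i)
follows by linearity.

\emph{Step 3: conclusion.} For bounded data, Steps 1 and 2 and uniqueness show
that the whole sequence $u^n$ converges. Bounded data are dense, and
\eqref{unif} with $p=2$ is uniform in $n$. So $u^n$ converges for all data. By
Step 2 the limit is the solution, and in particular the solution depends
linearly on the data.

By Fatou's lemma, \eqref{unif} holds for $u$ with the essential supremum in $t$.
By Definition \ref{def} (i), $(u_t,\varphi)$ has a continuous version for each
$\varphi$ in a countable dense subset of $C_0^\infty(G)$. Hence $u$ has a
version which is weakly continuous in $L_2(G)$, and this version satisfies
\eqref{est Lp}. For bounded data $\sup_t|u_t|_{L_4}<\infty$ almost surely. Then
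the last statement of Lemma \ref{lem ito} shows that $|u_t|_{L_2(G)}$ is
continuous, so $u$ is strongly continuous. The general case follows by
approximation, using \eqref{unif} for $u$ with $p=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm conormal}]
Lemma \ref{lem conormal} gives \eqref{est co} for $u^\kappa$, uniformly in
$\kappa\in(0,1]$. We have $u^\kappa\to u$ in $\bL_2(G)$, the process $u$ is
continuous in $L_2(G)$, and the norms in \eqref{est co} are lower semicontinuous
on $L_2(G)$. So the estimate holds for $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sobolev}]
Part (i) follows in the same way from Lemma \ref{lem BV} and the convergence of
the penalized scheme.

For (ii), fix $t$ and denote $u_t$ by $\cR(\psi,f,g)$. We extend the data to
$\bR^d$ by bounded extension operators for $W^s_p$ and $W^2_p$. It is understood
that $\cR$ uses only their restrictions to $G$. Write
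$\delta_yv=v(\cdot+y)-v$, and let $\|\cdot\|_r$ be the norm in
$L_r(\Omega\times\bR^d)$. In view of \eqref{est Lp}, we have to estimate the
seminorm
$$
[u_t]=\Big(\int_{|y|\leq1}|y|^{-d-sp}\,\|\delta_yu_t\|_p^p\,dy\Big)^{1/p}.
$$
Since $s<1/p$, we can choose $r>\max(p,d)$ so large that the number $\vartheta$
defined by
$$
\frac1p=\vartheta+\frac{1-\vartheta}{r}
$$
satisfies $\vartheta>s$. By the trace theorem,
$|\mathbf 1_Gv|_{BV}\leq N|v|_{W^1_1}$. So part (i) gives
\begin{equation}\label{L1 diff}
\|\delta_y\cR(\psi,f,0)\|_1\leq N|y|\,
E\Big(|\psi|_{W^1_1}+\int_0^T|f_\tau|_{W^1_1}\,d\tau\Big).
\end{equation}

\emph{Step 1: the case $g=0$.} Let $(\psi,f)=\sum_{j\geq0}(\psi_j,f_j)$ be the
Littlewood--Paley decomposition in $x$. The numbers
$\beta_j=2^{js}(\|\psi_j\|_p+|f_j|_{\bL_p})$ satisfy
$\sum_j\beta_j^p\leq N\cK_p(s,2)$. There is a Schwartz function $\zeta$ such
that convolution with $\zeta_j=2^{jd}\zeta(2^j\cdot)$ leaves $\psi_j$ and $f_j$
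unchanged. Consider the linear operator
$$
(\psi,f)\mapsto\delta_y\cR(\zeta_j*\psi,\zeta_j*f,0).
$$
By \eqref{L1 diff}, its norm between the $L_1$ spaces is at most $N2^j|y|$. By
\eqref{est Lp}, its norms between the $L_r$ spaces and between the $L_p$ spaces
are at most $N$. By the Riesz--Thorin theorem, its norm between the $L_p$ spaces
is therefore at most $N\min(1,2^j|y|)^\vartheta$. Hence, for
$2^{-i-1}<|y|\leq2^{-i}$,
$$
2^{is}\|\delta_yu_t\|_p\leq
N\sum_j2^{(i-j)s}\min(1,2^{j-i})^\vartheta\,\beta_j .
$$
As $0<s<\vartheta$, the right-hand side is the convolution of $(\beta_j)$ with a
summable sequence. Thus $[u_t]^p\leq N\sum_j\beta_j^p$, as required.

\emph{Step 2: data with a small primitive.} Let $f,g\in\bW^2_r(\bR^d)$, and put
$$
z_\tau=\int_0^\tau f\,d\tau'+\int_0^\tau g^k\,dw^k .
$$
We claim that
\begin{equation}\label{small}
\|\cR(0,f,g)\|_r^r\leq NE\sup_{\tau\leq T}|z_\tau|^r_{W^2_r}.
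\end{equation}
Let $u$ be the corresponding solution, and let
$H_\tau=\sup_{\tau'\leq\tau}|z_{\tau'}|_{L_\infty}$. For $\eps>0$ choose
$\Phi\in\cE$ with $\Phi(x)=0$ for $x\leq0$ and $\Phi(x)=x-\eps/2$ for
$x\geq\eps$. Put $U=\Phi(u)$ and, in $G$, $W=z+H+\eps$. Then $W\geq\eps$. Since
$H$ is nondecreasing,
$$
\bd W\geq(\bar f-L_0z+S_kS_kz)\,dt+(g^k-S_kz)\,dw^k\quad\text{in }G .
$$
On $\{U>W\}$ we have $u=U+\eps/2$, $\Phi'(u)=1$ and $\Phi''(u)=0$. So on this set
$$
F_U-F_W=\bar cu+L_0z-S_kS_kz,\qquad\Gamma_U-\Gamma_W=\nu u+Sz .
$$
Thus Lemma \ref{lem comp} applies with $h=N(H+\eps+|Dz|+|D^2z|)$. Now use
$u_+\leq(U-W)_++2H+2\eps$ and the embedding $W^2_r\subset L_\infty$, let
$\eps\downarrow0$, and repeat the argument for $-u$. This gives \eqref{small}
for almost every $t$, and by continuity and Fatou's lemma for every $t$.

\emph{Step 3: the contribution of $g$.} Let $p>2$. It remains to estimate
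$[\cR(0,0,g)]$. By density, \eqref{est Lp} and Fatou's lemma, we may assume that
$g\in\bW^2_p\cap\bW^2_r$. We approximate $g^k\,dw^k$ by $2^jh^j\,d\tau$, where
$$
dh^j=-2^jh^j\,d\tau+g^k\,dw^k,\qquad h^j_0=0,\qquad j\geq0 .
$$
The Burkholder--Davis--Gundy and Jensen inequalities, applied for fixed $x$, give
\begin{equation}\label{OU}
|h^j|_{\bW^2_q}\leq N2^{-j/2}|g|_{\bW^2_q},\qquad q=p,r .
\end{equation}

For a predictable $\xi$, let $z$ solve $\partial_\tau z=2^j(\xi-z)$, $z_0=0$,
and put $\cT_j\xi=\cR(0,\partial_\tau z,0)$. We have
\begin{equation}\label{smoothing}
\int_0^T|\partial_\tau z|_{W^1_1}\,d\tau\leq2^{j+1}\int_0^T|\xi|_{W^1_1}\,d\tau,
\qquad
\sup_{\tau\leq T}|z_\tau|^r_{W^2_r}\leq2^j\int_0^T|\xi|^r_{W^2_r}\,d\tau .
\end{equation}
The operator $(1-\Delta)^{-1}$ is bounded from $L_1$ to $W^1_1$ and from $L_r$
to $W^2_r$. So by \eqref{L1 diff} and \eqref{small}, the operator
$\delta_y\cT_j(1-\Delta)^{-1}$ has norm at most $N2^j|y|$ between the $L_1$
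spaces, and at most $N2^{j/r}$ between the $L_r$ spaces. The Riesz--Thorin
theorem yields
$$
\|\delta_y\cT_j\xi\|_p\leq N|y|^\vartheta2^{j/p}|\xi|_{\bW^2_p},
\qquad\text{hence}\qquad[\cT_j\xi]\leq N2^{j/p}|\xi|_{\bW^2_p}.
$$
For $j\geq1$ and $\xi=h^{j-1}/2$ we have $z=h^{j-1}-h^j$ and
$\partial_\tau z=2^jh^j-2^{j-1}h^{j-1}$. Therefore
$$
\cR(0,2^nh^n,0)=\cR(0,h^0,0)+\tfrac12\sum_{j=1}^n\cT_jh^{j-1}.
$$
By Step 1, \eqref{OU} and the condition $p>2$,
\begin{equation}\label{sum}
[\cR(0,2^nh^n,0)]\leq N\sum_{j\geq0}2^{j(1/p-1/2)}|g|_{\bW^2_p}
\leq N|g|_{\bW^2_p}.
\end{equation}
Finally, by \eqref{OU} and \eqref{smoothing},
$E\sup_\tau|h^{j-1}-h^j|^r_{W^2_r}\leq N2^{j(1-r/2)}|g|^r_{\bW^2_r}$. Summing
over $j>n$, we get $E\sup_\tau|h^n|^r_{W^2_r}\to0$. Then \eqref{small} with
$z=h^n$ shows that
$$
\cR(0,0,g)-\cR(0,2^nh^n,0)=\cR(0,-2^nh^n,g)\to0
\quad\text{in }L_r(\Omega\times G).
$$
By Fatou's lemma, the bound \eqref{sum} holds for $\cR(0,0,g)$. The theorem is
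proved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop trace}]
All the functions in Definition \ref{def} (ii) vanish outside $G$. So we may use
any test function $\varphi\in C^\infty(\bar G)$ with $\varphi\geq0$: add a small
constant, extend to a nonnegative function in $C_0^\infty(\bR^d)$, and let the
constant tend to zero. Take expectations, and let $\Phi''$ increase to $2$. This
gives
\begin{multline*}
-E\int_0^T(u^2,L_0^*\varphi)\,dt\leq E(\psi^2,\varphi)\\
+E\int_0^T\big[(2uF(u)+|\Gamma(u)|^2,\varphi)
+2(u\Gamma^k(u),S_k^*\varphi)\big]\,dt .
\end{multline*}
Take $\varphi=\eps(1-e^{-\rho/\eps})$. The functions $\varphi$, $S^*\varphi$ and
$L_0^*\varphi+\eps^{-1}a^{ij}\rho_i\rho_je^{-\rho/\eps}$ are bounded by
$N(\eps+e^{-\rho/\eps})$. Hence, by dominated convergence,
$$
\eps^{-1}E\int_0^T\!\!\int_Ga^{ij}\rho_i\rho_j\,e^{-\rho/\eps}u^2\,dx\,dt\to0 ,
$$
which implies the assertion.
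\end{proof}

\begin{thebibliography}{99}

\bibitem{BLN} C. Bardos, A. Y. le Roux and J.-C. N\'ed\'elec, First order
quasilinear equations with boundary conditions, Comm. Partial Differential
Equations 4 (1979), 1017--1034.

\bibitem{Bo} F. Boyer, Trace theorems and spatial continuity properties for the
solutions of the transport equation, Differential Integral Equations 18 (2005),
891--934.

\bibitem{Ca} J. Carrillo, Entropy solutions for nonlinear degenerate problems,
Arch. Ration. Mech. Anal. 147 (1999), 269--361.

\bibitem{Du} K. Du, Schauder estimates and classical solutions of the Dirichlet
problem for stochastic parabolic equations, arXiv:2604.17973.

\bibitem{EP} H.-J. Engelbert and G. Peskir, Stochastic differential equations
for sticky Brownian motion, Stochastics 86 (2014), 993--1021.

\bibitem{Fe} H. Federer, Curvature measures, Trans. Amer. Math. Soc. 93 (1959),
418--491.

\bibitem{Fi} G. Fichera, On a unified theory of boundary value problems for
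elliptic-parabolic equations of second order, in: Boundary Problems in
Differential Equations, Univ. of Wisconsin Press, 1960, 97--120.

\bibitem{Fr} M. I. Freidlin, On the factorization of non-negative definite
matrices, Theory Probab. Appl. 13 (1968), 354--356.

\bibitem{FL} H. Frid, Y. Li, D. Marroquin, J. F. C. Nariyoshi and Z. Zeng, A
boundary value problem for a class of anisotropic stochastic degenerate
parabolic-hyperbolic equations, arXiv:2201.09713.

\bibitem{Fu} T. Funaki, Construction of a solution of random transport equation
with boundary condition, J. Math. Soc. Japan 31 (1979), 719--744.

\bibitem{GG1} M. Gerencs\'er and I. Gy\"ongy, Localization errors in solving
stochastic partial differential equations in the whole space, Math. Comp. 86
(2017), 2373--2397.

\bibitem{GG2} M. Gerencs\'er and I. Gy\"ongy, A Feynman--Kac formula for
stochastic Dirichlet problems, Stochastic Process. Appl. 129 (2019), 995--1012.

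\bibitem{GGK} M. Gerencs\'er, I. Gy\"ongy and N. V. Krylov, On the solvability
of degenerate stochastic partial differential equations in Sobolev spaces,
Stoch. Partial Differ. Equ. Anal. Comput. 3 (2015), 52--83; arXiv:1404.4401.

\bibitem{Ki} K.-H. Kim, On stochastic partial differential equations with
variable coefficients in $C^1$ domains, Stochastic Process. Appl. 112 (2004),
261--283.

\bibitem{KN} J. J. Kohn and L. Nirenberg, Degenerate elliptic-parabolic
equations of second order, Comm. Pure Appl. Math. 20 (1967), 797--872.

\bibitem{K94} N. V. Krylov, A $W^n_2$-theory of the Dirichlet problem for SPDEs
in general smooth domains, Probab. Theory Related Fields 98 (1994), 389--421.

\bibitem{K03} N. V. Krylov, Brownian trajectory is a regular lateral boundary
for the heat equation, SIAM J. Math. Anal. 34 (2003), 1167--1182.

\bibitem{K11} N. V. Krylov, On the It\^o--Wentzell formula for
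distribution-valued processes and related topics, Probab. Theory Related Fields
150 (2011), 295--319.

\bibitem{K13} N. V. Krylov, A relatively short proof of It\^o's formula for
SPDEs and its applications, Stoch. Partial Differ. Equ. Anal. Comput. 1 (2013),
152--174.

\bibitem{KR1} N. V. Krylov and B. L. Rozovskii, Stochastic evolution equations,
J. Soviet Math. 16 (1981), 1233--1277.

\bibitem{KR2} N. V. Krylov and B. L. Rozovskii, Characteristics of degenerating
second-order parabolic It\^o equations, J. Soviet Math. 32 (1986), 336--348.

\bibitem{LP} P. D. Lax and R. S. Phillips, Local boundary conditions for
dissipative symmetric linear differential operators, Comm. Pure Appl. Math. 13
(1960), 427--455.

\bibitem{Lo} S. V. Lototsky, Linear stochastic parabolic equations, degenerating
on the boundary of a domain, Electron. J. Probab. 6 (2001), no. 24.

\bibitem{NO} W. Neves and C. Olivera, Initial-boundary value problem for
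stochastic transport equations, arXiv:1406.3735.

\bibitem{OR} O. A. Oleinik and E. V. Radkevich, Second Order Equations with
Nonnegative Characteristic Form, Plenum Press, 1973.

\bibitem{PS} R. S. Phillips and L. Sarason, Elliptic-parabolic equations of the
second order, J. Math. Mech. 17 (1968), 891--917.

\bibitem{PSS} S. Punshon-Smith and S. Smith, On the Boltzmann equation with
stochastic kinetic transport: global existence of renormalized martingale
solutions, Arch. Ration. Mech. Anal. 229 (2018), 627--708.

\bibitem{Ro} B. L. Rozovskii, Stochastic Evolution Systems, Kluwer, 1990.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, On degenerate
elliptic-parabolic operators of second order and their associated diffusions,
Comm. Pure Appl. Math. 25 (1972), 651--713.

\end{thebibliography}

\end{document}
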